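\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\abar}{\overline{\mathsf{a}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\Partt}{\mathsf{Part}^{[2]}}

\title{Colored points, Burnside's lemma, and moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kannan and Song expressed the $S_n$-equivariant Euler characteristics of the
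moduli spaces of stable curves as a sum over graphs, using wreath product
symmetric functions and polynomial functors. We give a short proof by counting
fixed points. Once the marked points are colored instead of numbered, each term
of their formula is the Euler characteristic of the fixed locus of a graph
automorphism, and the formula is Burnside's lemma. The same argument proves
their formula for stable maps. With traces in place of fixed points, it also
gives the refinement to mixed Hodge structures.
\end{abstract}

\section{Introduction}

Let $\M_{g,n}\subset\Mbar_{g,n}$ be the moduli spaces of smooth and of stable
complex curves of genus $g$ with $n$ marked points. For a variety $Y$ with an
action of $S_n$, put $\chi^{S_n}(Y):=\sum_i(-1)^i\ch_n H^i(Y;\Q)$, where the
Frobenius characteristic $\ch_n$ is a symmetric function in variables
$x_1,x_2,\ldots$. The purpose of this note is to give a short proof of a formula
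of Kannan and Song \cite{KS1,KS2} relating the two series
\[
\sfa:=\sum_{2g-2+n>0}\chi^{S_n}(\M_{g,n})\,t^{g-1}
\quad\text{and}\quad
\abar:=\sum_{2g-2+n>0}\chi^{S_n}(\Mbar_{g,n})\,t^{g-1}.
\]

Two operations on such series enter the statement. The Adams operation
$\psi_\ell$ is the substitution $x_i\mapsto x_i^\ell$, $t\mapsto t^\ell$. For a
partition $\lambda$, we write $\psi_\lambda(f)$ for the product of the
$\psi_\ell(f)$ over the parts $\ell$ of $\lambda$. The skewing operator
$p_\mu^\perp$ is the adjoint, for the Hall inner product, of multiplication by
the power sum $p_\mu$; it treats $t$ as a constant.

Let $\Part$ be the set of partitions, including $\varnothing$. A
\textit{$2$-partition} is a function $\Theta:\Part\to\Part$ with finitely many
nonempty values, and $\Partt$ is the set of these. Put
\[
D_\Theta(f):=\prod_{\mu\in\Part}\psi_{\Theta(\mu)}(p_\mu^\perp f)
\quad\text{and}\quad
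\|\Theta\|:=\sum_{\mu\in\Part}|\mu|\cdot|\Theta(\mu)|.
\]

\begin{thm}[{Kannan--Song \cite[Theorem 1]{KS1}}]\label{thm:main}
With the rational numbers $O(\Theta)$ of \eqref{eqn:O} below,
\[
\abar=\sum_{\Theta\in\Partt}O(\Theta)\cdot D_\Theta(\sfa)\cdot t^{\|\Theta\|/2}.
\]
For each $g$ and $n$, only finitely many $\Theta$ contribute.
\end{thm}

The formula remains true with coefficients in the Grothendieck ring of mixed
Hodge structures \cite[Theorem B]{KS2}. We prove this version in
\S\ref{subsec:hodge}.

\subsection{The graph-theoretic coefficients}

A graph $G$ consists of a finite set of vertices, disjoint finite sets $H_v$ of
half-edges at the vertices $v$, and a partition $E(G)$ of all the half-edges
into pairs. Automorphisms permute both vertices and half-edges, so they may
reverse loops and exchange parallel edges.

Let $\tau\in\Aut(G)$, and let $c$ be a cycle of $\tau$ on the vertices, of
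length $\ell(c)$. For $v\in c$, the automorphism $\tau^{\ell(c)}$ permutes
$H_v$, with a cycle type $\mu(c)$ which does not depend on $v$. The
\textit{type} of $\tau$ is the $2$-partition $\Theta^\tau$ for which
$\Theta^\tau(\mu)$ lists the lengths of the cycles $c$ with $\mu(c)=\mu$. This
is the usual label for the conjugacy class of $\tau$ in a product of wreath
products \cite[Ch.~I, App.~B]{Macdonald}, which is how it is described in
\cite{KS1}. By definition,
\begin{equation}\label{eqn:type}
D_{\Theta^\tau}(f)=\prod_c\psi_{\ell(c)}\bigl(p_{\mu(c)}^\perp f\bigr)
\quad\text{and}\quad
\|\Theta^\tau\|=2|E(G)|.
\end{equation}
Write $\Aut^\Theta(G)$ for the set of automorphisms of type $\Theta$, and put
\begin{equation}\label{eqn:O}
O(\Theta):=\sum_G\frac{|\Aut^\Theta(G)|}{|\Aut(G)|}.
\end{equation}
Here and below, $G$ runs over the isomorphism classes of connected graphs. Only
the finitely many graphs with $\|\Theta\|/2$ edges contribute to $O(\Theta)$.

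The first formula relating $\sfa$ and $\abar$, of a different shape, is due to
Getzler and Kapranov \cite[Theorem 8.13]{GK}. Kannan and Song obtain
Theorem~\ref{thm:main} by extending a genus-one argument of Petersen
\cite{Petersen}. They introduce a ring of wreath product symmetric functions,
prove a Schur--Weyl duality for it, and compute its action on ordinary symmetric
functions.

The most direct earlier argument we know is that of Kiem
\cite[Theorem B and \S2]{Kiem}, who proves the analogous graph sum for the
Hodge--Deligne polynomials of minimally weighted Hassett spaces. Like us, he
averages over graph automorphisms. His marked points are numbered, so he must
follow how $S_n$ moves them between components. This takes the induction product
of $\mathbb S$-spaces, a trace formula for permuted strata, a count of the
permutations which cyclically shift a decomposition of $\{1,\ldots,n\}$, and a
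signed trace computation on tensor powers.

We color the marked points instead. Then no symmetric group acts on them, and
Theorem~\ref{thm:main} needs none of those four steps. Their place is taken by
the classical Lefschetz formula and one observation: a tuple of curves fixed by
$\tau$ is determined by one curve for each cycle of vertices
(Proposition~\ref{prop:key}). The signed trace computation is used only for the
Hodge-theoretic version.

\subsection{Stable maps to projective space}

Fix $r,d>0$. Let $\Gamma_{\PP^r,d}$ be the finite set of isomorphism classes of
triples $\mathbf G=(G,f,\delta)$, where $G$ is a connected graph, $f$ assigns
elements of $\{0,\ldots,r\}$ to the vertices and takes different values at the
ends of each edge, and $\delta:E(G)\to\Z_{>0}$ has sum $d$. Automorphisms of
$\mathbf G$ must preserve $f$ and $\delta$. Writing $h_n$ for the complete
symmetric functions, put
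\[
\abar_{\PP^r,d}:=\sum_{g,n\ge0}\chi^{S_n}(\Mbar_{g,n}(\PP^r,d))\,t^{g-1}
\quad\text{and}\quad
\abar_\dagger:=(h_1+h_2)\,t^{-1}+\abar.
\]

\begin{thm}[{Kannan--Song \cite[Theorem 2]{KS1}}]\label{thm:maps}
With $O_{\PP^r,d}(\Theta):=\sum_{\mathbf G\in\Gamma_{\PP^r,d}}
|\Aut^\Theta(\mathbf G)|/|\Aut(\mathbf G)|$,
\[
\abar_{\PP^r,d}=\sum_{\Theta\in\Partt}O_{\PP^r,d}(\Theta)\cdot
D_\Theta(\abar_\dagger)\cdot t^{\|\Theta\|/2}.
\]
\end{thm}

Both theorems rest on reading a skewed series as an ordinary Euler
characteristic, which we explain first.

\section{Colored points and skewing}

Our varieties are complex and quasi-projective, and may be reducible or empty.
Moduli spaces are coarse, so their points are isomorphism classes. From now on
we compute $\chi$ and $\chi^{S_n}$ with compactly supported cohomology. This
does not change the series above: $\Mbar_{g,n}$ and $\Mbar_{g,n}(\PP^r,d)$ are
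compact, while $\M_{g,n}$ satisfies rational Poincar\'e duality and
representations of $S_n$ are self-dual.

Isomorphisms act on cohomology by pushforward. For an automorphism $\phi$ of a
variety $X$, let $L(\phi,X):=\sum_i(-1)^i\Tr(\phi\mid H^i_c(X;\Q))$. We use
three classical facts.
\begin{enumerate}
\item[(F1)] The Euler characteristic is additive over locally closed
decompositions and multiplicative over products. It is therefore preserved by a
bijective morphism, since in characteristic zero such a morphism is a piecewise
isomorphism.
\item[(F2)] If a finite group $A$ acts on $X$, then
$H_c^*(X/A;\Q)=H_c^*(X;\Q)^A$. Hence, for $\phi$ commuting with $A$, we have
$L(\phi,X/A)=\frac1{|A|}\sum_{\tau\in A}L(\phi\tau,X)$.
\item[(F3)] If $\phi$ has finite order, then $L(\phi,X)=\chi(X^\phi)$. This is
the Lefschetz formula \cite{Verdier}, that is, Hopf's trace formula for an
equivariant triangulation.
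\end{enumerate}
Together, (F2) and (F3) give Burnside's lemma for Euler characteristics:
\begin{equation}\label{eqn:burnside}
\chi(X/A)=\frac1{|A|}\sum_{\tau\in A}\chi(X^\tau).
\end{equation}

\subsection{Moduli spaces of colored curves}

Let $\alpha=(\alpha_1,\alpha_2,\ldots)$ be a sequence of nonnegative integers
with finite sum $|\alpha|$. Write $x^\alpha=\prod_ix_i^{\alpha_i}$ and
$S_\alpha=\prod_iS_{\alpha_i}\subset S_{|\alpha|}$.

\begin{defn}
A \textbf{weighted variety} is a disjoint union $X=\bigsqcup_wX_w$ of varieties
indexed by monomials $w=t^kx^\alpha$, with $k$ bounded below. The points of
$X_w$ have \textbf{weight} $w$. We put $\chi(X):=\sum_w\chi(X_w)\,w$, and
$L(\phi,X):=\sum_wL(\phi,X_w)\,w$ when $\phi$ preserves weights.
\end{defn}

The weight of a point in a product is the product of the weights of its
coordinates. The facts above then hold for weighted varieties, one coefficient
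at a time.

\begin{defn}
A \textbf{colored curve} is a curve with a finite unordered set of nonsingular
points, each given a color in $\{1,2,\ldots\}$. Its weight is $t^{g-1}x^\alpha$
if it has arithmetic genus $g$ and $\alpha_i$ points of color $i$. For a finite
set $H$, define weighted varieties
\[
\Mbar:=\bigsqcup_{g,\alpha}\Mbar_{g,|\alpha|}/S_\alpha
\quad\text{and}\quad
\M(H):=\bigsqcup_{g,\alpha}\M_{g,\,H\sqcup\{1,\ldots,|\alpha|\}}/S_\alpha,
\]
where the unstable terms are empty.
\end{defn}

Thus $\Mbar$ parametrizes stable colored curves, and $\M(H)$ parametrizes smooth
colored curves with further points labeled by $H$. A bijection $H\to H'$ induces
an isomorphism $\M(H)\to\M(H')$ by relabeling.

\subsection{Geometric interpretation of skewing}

\begin{lem}\label{lem:skew}
If $\sigma$ is a permutation of $H$ of cycle type $\mu$, then
$L(\sigma,\M(H))=p_\mu^\perp\sfa$. Moreover, $\chi(\Mbar)=\abar$.
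\end{lem}

\begin{proof}
Let $Y$ be any variety with an action of $S_{m+n}$, and let
$f=\chi^{S_{m+n}}(Y)$. For a permutation $\rho$, write $p_\rho$ for the power
sum indexed by its cycle type. The definition of the Frobenius characteristic
says that $\langle f,p_\rho\rangle=L(\rho,Y)$. The coefficient of $x^\alpha$ in
a symmetric function is its inner product with
$\prod_ih_{\alpha_i}=\frac1{|S_\alpha|}\sum_{\pi\in S_\alpha}p_\pi$
\cite[\S\S I.4, I.7]{Macdonald}. So if $\sigma\in S_m$ has cycle type $\mu$, and
$S_\alpha$ permutes the remaining $n=|\alpha|$ letters, then by (F2)
\begin{equation}\label{eqn:skew}
[x^\alpha]\,p_\mu^\perp f
=\frac1{|S_\alpha|}\sum_{\pi\in S_\alpha}\langle f,p_\mu p_\pi\rangle
=\frac1{|S_\alpha|}\sum_{\pi\in S_\alpha}L(\sigma\pi,Y)
=L(\sigma,Y/S_\alpha).
\end{equation}
Take $m=|H|$ and $Y=\M_{g,m+n}$ for the first claim, and $m=0$ and
$Y=\Mbar_{g,n}$ for the second.
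\end{proof}

\section{The fixed locus of a graph automorphism}

For a connected graph $G$, consider the weighted variety
\[
X_G:=\prod_{v}\M(H_v).
\]
An automorphism $\tau$ of $G$ sends the tuple $(C_v)$ to the tuple whose entry
at $\tau v$ is $\tau C_v$, the curve $C_v$ relabeled along
$\tau:H_v\to H_{\tau v}$. The usual stratification by dual graphs takes the
following form.

\begin{lem}\label{lem:glue}
We have $\chi(\Mbar)=\sum_Gt^{|E(G)|}\,\chi(X_G/\Aut(G))$. For given $g$ and
$n$, only finitely many $X_G$ have a point of weight $t^{g-1-|E(G)|}x^\alpha$
with $|\alpha|=n$.
\end{lem}

\begin{proof}
Glue the labeled points in pairs according to the edges of $G$. This defines a
morphism $X_G\to\Mbar$, induced on quotients by the clutching maps
\cite[\S XII.10]{ACG}. By normalization, its image consists of all stable
colored curves with dual graph $G$. An isomorphism between two glued curves
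lifts to their normalizations, where it permutes the components and the branches
of the nodes by an automorphism of $G$. Conversely, tuples related by an
automorphism of $G$ glue to isomorphic curves. Hence
$\bigsqcup_GX_G/\Aut(G)\to\Mbar$ is bijective.

If $C_v$ has genus $g_v$ and $n_v$ colored points, the glued curve has
\[
g-1=|E(G)|+\sum_v(g_v-1)
\quad\text{and}\quad
2g-2+n=\sum_v\bigl(2g_v-2+|H_v|+n_v\bigr).
\]
The terms of the last sum are positive, so $G$ has at most $2g-2+n$ vertices.
The first equation then bounds the number of edges. It also shows that gluing
multiplies weights by $t^{|E(G)|}$, so the formula follows from (F1).
\end{proof}

The terms of Theorem~\ref{thm:main} are the Euler characteristics of the fixed
loci in $X_G$.

\begin{prop}\label{prop:key}
For every $\tau\in\Aut(G)$, we have $\chi(X_G^\tau)=D_{\Theta^\tau}(\sfa)$.
\end{prop}

\begin{proof}
A tuple is fixed exactly when $C_{\tau v}=\tau C_v$ for all $v$. Choose a vertex
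$v$ in each cycle $c$ of $\tau$. The condition along $c$ says that $C_v$ is
fixed by $\tau^{\ell(c)}$ and that the other entries are
$\tau C_v,\ldots,\tau^{\ell(c)-1}C_v$. Together these $\ell(c)$ curves have
weight $w^{\ell(c)}$, where $w$ is the weight of $C_v$. Thus $X_G^\tau$ is the
product over $c$ of the varieties $\M(H_v)^{\tau^{\ell(c)}}$, with weights
raised to the power $\ell(c)$. By (F3), Lemma~\ref{lem:skew} and
\eqref{eqn:type},
\[
\chi(X_G^\tau)
=\prod_c\psi_{\ell(c)}\Bigl(\chi\bigl(\M(H_v)^{\tau^{\ell(c)}}\bigr)\Bigr)
=\prod_c\psi_{\ell(c)}\bigl(p_{\mu(c)}^\perp\sfa\bigr)
=D_{\Theta^\tau}(\sfa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:skew} and~\ref{lem:glue}, Burnside's lemma \eqref{eqn:burnside}
and Proposition~\ref{prop:key} give
\[
\abar=\chi(\Mbar)
=\sum_G\frac{t^{|E(G)|}}{|\Aut(G)|}\sum_{\tau\in\Aut(G)}\chi(X_G^\tau)
=\sum_G\frac{t^{|E(G)|}}{|\Aut(G)|}\sum_{\tau\in\Aut(G)}D_{\Theta^\tau}(\sfa).
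\]
By Lemma~\ref{lem:glue}, finitely many pairs $(G,\tau)$ contribute for each $g$
and $n$. Collect them by type, using $|E(G)|=\|\Theta^\tau\|/2$.
\end{proof}

For example, let $G$ be a single edge joining two vertices. The part of $X_G$ of
weight $t^{-2}x_1^2x_2^2$ consists of three pairs of rational curves, with
colors $(11\,|\,22)$, $(12\,|\,12)$ and $(22\,|\,11)$. The flip of $G$ fixes
only the second. The numbers $3$ and $1$ are the coefficients of
$t^{-2}x_1^2x_2^2$ in $(p_1^\perp\sfa)^2$ and $\psi_2(p_1^\perp\sfa)$, since
$p_1^\perp\sfa=t^{-1}h_2+\cdots$. Their average, $2$, counts the boundary points
of $\Mbar_{0,4}/(S_2\times S_2)$.

\subsection{Torus-fixed stable maps}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
The torus $T=(\C^\times)^{r+1}$ acts on $Z=\Mbar_{g,n}(\PP^r,d)$, commuting with
$S_n$. Passing to the fixed locus of a torus preserves Euler characteristics
\cite{BB}. Applying this to $Z^\rho$ for each $\rho\in S_n$ and using (F3), we
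get $\chi^{S_n}(Z)=\chi^{S_n}(Z^T)$. So by \eqref{eqn:skew} with $m=0$, the
series $\abar_{\PP^r,d}$ is the Euler characteristic of the weighted variety
$\mathcal F$ of $T$-fixed stable maps from colored curves.

We recall the description of these maps \cite{Kontsevich},
\cite[\S4]{GP}. A stable map is $T$-fixed exactly when its marked points, nodes
and contracted components lie over the $r+1$ coordinate points, and every other
component is a cover $z\mapsto z^\delta$ of a coordinate line, totally ramified
over its two coordinate points. Such a map determines
$\mathbf G\in\Gamma_{\PP^r,d}$. The edges are the covers, and the vertices are
the connected components of the preimage of the coordinate points. A vertex $v$
with $n_v$ markings is either a stable curve with $|H_v|+n_v$ special points, or
a single point, in which case $(|H_v|,n_v)$ is $(1,0)$, $(1,1)$ or $(2,0)$.

Define $\M_\dagger(H)$ like $\M(H)$, with $\Mbar_{g,n}$ in place of $\M_{g,n}$
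and with $\Mbar_{0,1}$ and $\Mbar_{0,2}$ declared to be points. Every $H_v$ is
nonempty, so this convention adds precisely the three cases just listed. Gluing
therefore gives a bijective morphism
\[
\bigsqcup_{\mathbf G\in\Gamma_{\PP^r,d}}
\Bigl(\prod_v\M_\dagger(H_v)\Bigr)\Big/\Aut(\mathbf G)\longrightarrow\mathcal F,
\]
which again multiplies weights by $t^{|E(G)|}$. By \eqref{eqn:skew}, we have
$L(\sigma,\M_\dagger(H))=p_\mu^\perp\abar_\dagger$ for $\sigma$ of cycle type
$\mu$. The proof of Proposition~\ref{prop:key} then shows that the fixed locus
of $\tau$ in $\prod_v\M_\dagger(H_v)$ has Euler characteristic
$D_{\Theta^\tau}(\abar_\dagger)$. Apply (F1) and \eqref{eqn:burnside}, and
collect terms by type.
\end{proof}

\subsection{Mixed Hodge structures}\label{subsec:hodge}

Let $K$ be the Grothendieck ring of rational mixed Hodge structures, tensored
with $\Q$. In this subsection we define $\sfa$ and $\abar$ using the Serre
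characteristic
\[
\mathsf e^{S_n}(Y):=\sum_{i}\sum_{\lambda\vdash n}(-1)^i
\bigl[\mathrm{Hom}_{S_n}(V_\lambda,H^i_c(Y;\Q))\bigr]\,s_\lambda
\]
in place of $\chi^{S_n}(Y)$. Here $V_\lambda$ is the irreducible representation
with Frobenius characteristic $s_\lambda$. The operation $\psi_\ell$ now also
acts on coefficients, as the Adams operation of $K$ defined by exterior powers.
The word ``weight'' still refers to monomials.

\begin{thm}[{Kannan--Song \cite[Theorem B]{KS2}}]\label{thm:hodge}
The formula of Theorem~\ref{thm:main} holds for Serre characteristics.
\end{thm}

\begin{proof}
Mixed Hodge structures form a neutral Tannakian category, so they are the
finite-dimensional representations of an affine group scheme
$\mathcal G=\operatorname{Spec}B$ over $\Q$ \cite[Theorem 2.11]{DM}. The trace
of $\gamma\in\mathcal G(B)$ defines a ring homomorphism $\Tr_\gamma:K\to B$, and
$\Tr_\gamma\circ\psi_\ell=\Tr_{\gamma^\ell}$ on $K$ by Newton's identities.
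Irreducible characters are linearly independent in characteristic zero, so
$\Tr_\gamma$ is injective when $\gamma$ is the tautological point. It thus
suffices to prove the formula after applying $\Tr_\gamma$ to its coefficients.

For any $\gamma\in\mathcal G(B)$, let $L_\gamma(\phi,X)$ be defined like
$L(\phi,X)$, using the trace of $\gamma\phi$ on $H^*_c(X;\Q)\otimes B$. Proper
pullbacks, the long exact sequence of a closed subvariety, and the K\"unneth
isomorphism respect mixed Hodge structures \cite[Ch.~5]{PS}, so they commute
with $\gamma$. Hence (F1) holds for $L_\gamma(1,-)$ and (F2) holds for
$L_\gamma$. The isotypic decomposition gives
$\langle\Tr_\gamma\mathsf e^{S_n}(Y),p_\rho\rangle=L_\gamma(\rho,Y)$.
Lemmas~\ref{lem:skew} and~\ref{lem:glue} used no other properties of $L$, so
\[
L_\gamma(\sigma,\M(H))=\Tr_\gamma(p_\mu^\perp\sfa)
\quad\text{and}\quad
\Tr_\gamma\abar=\sum_G\frac{t^{|E(G)|}}{|\Aut(G)|}
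\sum_{\tau\in\Aut(G)}L_\gamma(\tau,X_G).
\]
It remains to show that
$L_\gamma(\tau,X_G)=\Tr_\gamma D_{\Theta^\tau}(\sfa)$. We repeat the proof of
Proposition~\ref{prop:key} with basis vectors in place of points.

By the K\"unneth formula we may treat one cycle $c$ at a time. Choose $v\in c$,
and put $\ell=\ell(c)$ and $\phi=\gamma\tau$. Take a basis $(e_i)$ of
$H_c^*(\M(H_v);\Q)$, with $e_i$ of degree $d_i$ and weight $w_i$. Then
$(\phi^je_i)_i$ is a $B$-basis of $H_c^*(\M(H_{\tau^jv});\Q)\otimes B$. On the
tensor product of these modules for $0\le j<\ell$, the map $\phi$ acts by
\[
e_{i_1}\otimes\phi e_{i_2}\otimes\cdots\otimes\phi^{\ell-1}e_{i_\ell}
\longmapsto
\pm\,\phi^\ell e_{i_\ell}\otimes\phi e_{i_1}\otimes\cdots\otimes
\phi^{\ell-1}e_{i_{\ell-1}}.
\]
A diagonal entry vanishes unless $i_1=\cdots=i_\ell=i$. In that case the basis
vector has weight $w_i^\ell$ and degree $\ell d_i$, and the Koszul sign is
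$(-1)^{(\ell-1)d_i}$. Since $\phi^\ell=\gamma^\ell\tau^\ell$, the cycle
contributes the factor
\[
\sum_i(-1)^{d_i}(\phi^\ell)_{ii}\,w_i^\ell
=L_{\gamma^\ell}(\tau^\ell,\M(H_v))\big|_{w\mapsto w^\ell}
=\Tr_{\gamma^\ell}\bigl(p_{\mu(c)}^\perp\sfa\bigr)\big|_{w\mapsto w^\ell}
=\Tr_\gamma\,\psi_\ell\bigl(p_{\mu(c)}^\perp\sfa\bigr).
\]
The product of these factors is $\Tr_\gamma D_{\Theta^\tau}(\sfa)$ by
\eqref{eqn:type}.
\end{proof}

We close with the sources of the ingredients. Reading a cycle index as a count
of colored objects, and finding fixed points one cycle at a time, are P\'olya's
ideas \cite{Polya}. Travis \cite[\S2.1.3]{Travis} uses this reading to prove the
composition formula for species, and Gainer-Dewar \cite{GD} treats quotients of
species by Burnside averaging. The case $m=0$ of \eqref{eqn:skew} is well known;
it is applied to moduli spaces of curves in \cite[\S2.1]{BCPS}. Fixed loci of
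automorphisms underlie Gorsky's calculation of $\sfa$ \cite{Gorsky}, and sums
over pairs $(G,\tau)$ are used by Chan, Faber, Galatius and Payne \cite{CFGP}.
The tensor trace computation in the last proof is standard; see \cite{MS} and
\cite[\S2.3]{Kiem}. Our element $\gamma$ plays the part that Frobenius plays in
Diaconu's work \cite{Diaconu}.

\end{document}
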